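\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\mD}{\mathcal D}
\newcommand{\mL}{\mathcal L}
\newcommand{\mN}{\mathcal N}
\newcommand{\mT}{\mathcal T}
\newcommand{\hil}{\mathcal H}
\newcommand{\ft}{\mathfrak t}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\mathrm d}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{A Short Proof of Winklmeier's Variational Principle\\
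for Block Operator Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Winklmeier's variational principle describes eigenvalues of an off-diagonally
dominant selfadjoint block operator matrix whose diagonal entries may have
overlapping spectra. We derive it from the spectral theorem by three dimension
counts, without closed forms or the spectral theory of operator functions.
The proof gives a minimising subspace explicitly and needs only part of the
original hypotheses.
\end{abstract}

\section{Introduction}

The minimax principle for a semibounded selfadjoint operator has a very short
proof. The span of the first $n$ eigenvectors gives one inequality. The other
holds because every $n$-dimensional space contains a nonzero vector satisfying
$n-1$ given homogeneous linear conditions. For operators of Dirac type, which
are not semibounded, the corresponding principles are usually much harder to
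prove.

Abstract minimax principles in spectral gaps go back to Griesemer and
Siedentop~\cite{GS}, Griesemer, Lewis and Siedentop~\cite{GLS}, and Dolbeault,
Esteban and S\'er\'e~\cite{DES00}. Principles based on the quadratic numerical
range were obtained by Langer, Langer and Tretter~\cite{LLT} and by Kraus,
Langer and Tretter~\cite{KLT}. Winklmeier~\cite{Win} treated selfadjoint
matrices
\begin{equation}\label{eq:matrix}
  \mT=\begin{pmatrix}T_{11}&T_{12}\\T_{12}^*&T_{22}\end{pmatrix},
  \qquad \mD(\mT)=\mD(T_{12}^*)\oplus\mD(T_{12}),
\end{equation}
with $T_{11}\ge c_1$ and $T_{22}\le c_2$, where $T_{11}$ may be unbounded and
no relation between $c_1$ and $c_2$ is required. Her main theorem
\cite[Theorem~3.6]{Win} gives the eigenvalues between $c_2$ and the next point
of the essential spectrum as
\[
  \la_n=\min_{\substack{L\subseteq\mD(T_{12}^*)\\ \dim L=n+n_0}}\
  \max_{x\in L\setminus\{0\}}\ \sup_{y\in\mD(T_{12})\setminus\{0\}}\la_+(x,y).
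\]
Here $\la_+(x,y)$ is the larger eigenvalue of the compression of $\mT$ to
$\spn\{x,y\}$. The index shift $n_0$ is the least dimension of the negative
spectral subspace of the Schur complement $S(\la)$ for $\la>c_2$.

The proof in~\cite{Win} realises $S$ as a holomorphic family by means of closed
forms and compares its spectrum with that of $\mT$ by analytic perturbation
theory. It then applies the variational principle for operator functions of
Eschw\'e and Langer~\cite{EL}, and identifies the resulting Rayleigh functional
by an approximation argument. Two later approaches also allow an index shift.
Vladimirov~\cite{Vla} works in rigged Hilbert spaces, and Dolbeault, Esteban
and S\'er\'e~\cite{DES23}, extending the work of Schimmer, Solovej and
Tokus~\cite{SST}, work with closed forms on $\la$-dependent spaces. Both
approaches are more general than ours, since they also construct a selfadjoint
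extension. Both find the eigenvalues as zeros of the minimax levels of a Schur
complement, and so have to control these levels as functions of $\la$. The
proof in~\cite{GLS}, reproduced in~\cite{See}, is short, but it assumes an
additional bound on the spectral projections of the operator and does not allow
an index shift.

In this paper we prove Winklmeier's theorem in the manner of the semibounded
case. Fix a point $a$ slightly to the right of $c_2$. For one inequality we use
the trial space spanned by the negative spectral subspace of $S(a)$ and by the
first components of the eigenvectors of $\mT$ with eigenvalues in $[a,\la_n]$.
For the other we count $n_0+n-1$ linear conditions and use
\begin{equation}\label{eq:scalar}
  (t-b)-\frac{(t-b)^2}{t-a}=(b-a)\,\frac{t-b}{t-a}\ge0,
  \qquad a<b,\quad t\in\R\setminus[a,b),
\end{equation}
with $b=\la_n$. No continuity of $S(\la)$ in $\la$ is needed, and the only
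tools are the spectral theorem and elementary facts about selfadjoint
operators. The contribution is the proof: that the formula, written with
infimum and supremum, holds under weaker hypotheses than those of~\cite{Win} is
known from~\cite{Vla,DES23}.

Section~\ref{sec:schur} introduces the Schur complement.
Section~\ref{sec:var} contains the three dimension counts and the variational
principle.

\section{The Schur complement of a selfadjoint block operator matrix}
\label{sec:schur}

Let $\hil=\hil_1\oplus\hil_2$ be the orthogonal sum of two nonzero complex
Hilbert spaces, and let $P$ be the orthogonal projection onto $\hil_1$.
Throughout we impose the following conditions, with $c_1,c_2\in\R$:
\begin{itemize}
\item[(T)] $\mT$ is selfadjoint in $\hil$, and $\mD(\mT)=\mD_1\oplus\mD_2$ with
  $\mD_j\subseteq\hil_j$;
\item[(A)] $(x,\mT x)\ge c_1\|x\|^2$ for $x\in\mD_1$;
\item[(D)] $(y,\mT y)\le c_2\|y\|^2$ for $y\in\mD_2$.
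\end{itemize}
We abbreviate
\[
  \ft_\la[u]:=(u,(\mT-\la)u),\qquad u\in\mD(\mT).
\]
Subspaces need not be closed, dimensions take values in $\N_0\cup\{\infty\}$,
and $L^\times:=L\setminus\{0\}$. For a selfadjoint operator $A$ we write
$\mL_\Delta(A)$ for the spectral subspace belonging to an interval $\Delta$.
Recall that $\ess(A)$ is the spectrum without the isolated eigenvalues of
finite multiplicity, and that $0\in\ess(A)$ if and only if $\ran A$ has
infinite algebraic codimension. The scalar spectral measure of $\mT$ associated
with a vector $u$ is denoted by $\nu_u$.

Let $\la>c_2$ and $x\in\mD_1$. There is at most one $y\in\mD_2$ with
$(\mT-\la)(x+y)\in\hil_1$. Indeed, the difference $d$ of two such vectors
satisfies $\ft_\la[d]=0$, so $d=0$ by~(D).

\begin{definition}
For $\la>c_2$ let $\mD(S(\la))$ be the space of all $x\in\mD_1$ for which such
a $y$ exists, and put
\[
  G_\la x:=x+y,\qquad S(\la)x:=(\mT-\la)G_\la x .
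\]
The operator $S(\la)$ in $\hil_1$ is the \emph{Schur complement} of $\mT$.
\end{definition}

Since $(\mT-\la)G_\la x$ is orthogonal to $\hil_2$, we have, for
$x\in\mD(S(\la))$ and every $y\in\mD_2$,
\begin{equation}\label{eq:split}
  \ft_\la[G_\la x+y]=\ft_\la[G_\la x]+\ft_\la[y],
  \qquad \ft_\la[G_\la x]=(x,S(\la)x).
\end{equation}
This is the usual completion of the square, cf.~\cite{DES00,DES23}. In the next
proof we make the matrix invertible by shifting its diagonal entries by
different amounts, a device which also occurs in~\cite[\S3]{Vla}.

\begin{proposition}\label{prop:schur}
Let $\la>c_2$.
\begin{enumerate}
\item[\rm(i)] $S(\la)$ is selfadjoint and
  $\sigma(S(\la))\subseteq[c_1-\la,\infty)$.
\item[\rm(ii)] If $\la\in\rho(\mT)$, then $S(\la)$ is bijective and
  $S(\la)^{-1}=P(\mT-\la)^{-1}|_{\hil_1}$.
\item[\rm(iii)] $\la\in\ess(\mT)$ if and only if $0\in\ess(S(\la))$.
\end{enumerate}
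\end{proposition}

\begin{proof}
For $k\in\R$ the operator $M_k:=\mT-\la+kP$ is selfadjoint. The vectors which
it maps into $\hil_1$ are exactly those of the form $G_\la x$, and
$M_kG_\la x=(S(\la)+k)x$. Hence, if $M_k$ is bijective, then so is $S(\la)+k$,
and its inverse is the bounded selfadjoint operator $PM_k^{-1}|_{\hil_1}$. The
case $k=0$ is~(ii).

Now let $k>\la-c_1$ and $\delta:=\min\{k+c_1-\la,\ \la-c_2\}>0$. For
$x\in\mD_1$ and $y\in\mD_2$,
\[
  \re\,(x-y,M_k(x+y))=(x,M_kx)-(y,M_ky)\ge\delta\|x+y\|^2 .
\]
As $\|x-y\|=\|x+y\|$, we get $\|M_ku\|\ge\delta\|u\|$ on $\mD(\mT)$. So the
selfadjoint operator $M_k$ is bijective for all such $k$, and (i) follows.

The surjectivity of $M_k$ also gives $\ran(\mT-\la)+\hil_1=\hil$, while
$\ran(\mT-\la)\cap\hil_1=\ran S(\la)$ by definition. Thus the vector spaces
$\hil/\ran(\mT-\la)$ and $\hil_1/\ran S(\la)$ are isomorphic, which
proves~(iii).
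\end{proof}

For $\la>c_2$ put
\[
  \mN_\la:=\mL_{(-\infty,0)}(S(\la)),\qquad \kappa(\la):=\dim\mN_\la .
\]
Since $S(\la)$ is bounded from below, $\mN_\la\subseteq\mD(S(\la))$. Further,
with $\inf\emptyset=\infty$, let
\[
  n_0:=\min_{\la>c_2}\kappa(\la),\qquad
  \la_e:=\inf\{\la>c_2: 0\in\ess(S(\la))\}.
\]
By Proposition~\ref{prop:schur}\,(iii),
\begin{equation}\label{eq:lae}
  \la_e=\inf\bigl(\ess(\mT)\cap(c_2,\infty)\bigr).
\end{equation}

\begin{remark}\label{rem:same}
The hypotheses of \cite[Theorem~3.6]{Win} on the matrix~\eqref{eq:matrix}
include (T), (A) and (D) with $\mD_1=\mD(T_{12}^*)$ and $\mD_2=\mD(T_{12})$.
They also include $(c_2,\infty)\subseteq\rho(T_{22})$, so the condition
$(\mT-\la)(x+y)\in\hil_1$ reads $y=-(T_{22}-\la)^{-1}T_{12}^*x$. Therefore
\[
  S(\la)=T_{11}-\la-T_{12}(T_{22}-\la)^{-1}T_{12}^*
\]
on the natural domain of the right hand side. The operator $S_1(\la)$
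of~\cite{Win} is constructed as a selfadjoint extension of this one, so the two
are equal by Proposition~\ref{prop:schur}\,(i). In particular, $n_0$ and
$\la_e$ have the same meaning here as there.
\end{remark}

\section{The variational principle}\label{sec:var}

\subsection{Three dimension counts}

The first lemma provides the trial space. Projected spectral subspaces were
already used in~\cite{GS,GLS}; the additional summand $\mN_a$ accounts for the
index shift.

\begin{lemma}\label{lem:trial}
Let $c_2<a\le b$. The subspace
\[
  L_{a,b}:=\mN_a+P\mL_{[a,b]}(\mT)
\]
of $\mD_1$ has dimension $\kappa(a)+\dim\mL_{[a,b]}(\mT)$, and $\ft_b\le0$ on
$L_{a,b}\oplus\mD_2$.
\end{lemma}

\begin{proof}
Put $V:=\mN_a\oplus\mD_2=G_a\mN_a+\mD_2$ and
$W:=\mL_{[a,b]}(\mT)\subseteq\mD(\mT)$. Then $L_{a,b}\oplus\mD_2=V+W$. By
\eqref{eq:split} and (D) we have $\ft_a<0$ on $V^\times$, whereas $\ft_a\ge0$
on $W$. Hence $V\cap W=\{0\}$, and $L_{a,b}\cong(V+W)/\mD_2$ has the stated
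dimension.

Let $u=v+w$ with $v\in V$ and $w\in W$. The measures $\nu_u$ and $\nu_v$ agree
outside $[a,b]$, and $t-b\le0\le t-a$ on $[a,b]$. Therefore
\[
  \ft_b[u]\le\int_{\R\setminus[a,b]}(t-b)\,\rd\nu_u(t)
  \le\int_{\R\setminus[a,b]}(t-a)\,\rd\nu_v(t)\le\ft_a[v]\le0. \qedhere
\]
\end{proof}

The second lemma is a variant of Glazman's lemma~\cite{Gla}. It applies to all
subspaces of $\mD_1$, whether or not they lie in the domain of $S(\la)$.

\begin{lemma}\label{lem:vector}
Let $\la>c_2$ and let $L\subseteq\mD_1$ be a subspace with
$\dim L>\kappa(\la)$. Then $\ft_\la[u]\ge0$ for some
$u\in(L\oplus\mD_2)^\times$.
\end{lemma}

\begin{proof}
Choose $x\in L^\times$ orthogonal to $\mN_\la$, and $k>\max\{0,\la-c_1\}$. The
vector $z:=k(S(\la)+k)^{-1}x$ is also orthogonal to $\mN_\la$, so
$(z,S(\la)z)\ge0$. The difference $h:=x-z$ lies in $\mD_1$, and $S(\la)z=kh$.
For $u:=G_\la z+h\in x+\mD_2$ we obtain from \eqref{eq:split} and (A)
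\[
  \ft_\la[u]=(z,S(\la)z)+2\re\,(h,S(\la)z)+\ft_\la[h]
  \ge(2k+c_1-\la)\|h\|^2\ge0. \qedhere
\]
\end{proof}

The third lemma limits the growth of $\kappa$. As in Lehmann's method for
eigenvalue enclosures~\cite{Leh}, we pass from the operator to its resolvent.

\begin{lemma}\label{lem:growth}
If $c_2<a<b$ and $a\in\rho(\mT)$, then
$\kappa(b)\le\kappa(a)+\dim\mL_{(a,b)}(\mT)$.
\end{lemma}

\begin{proof}
Otherwise there is an $x\in\mN_b^\times$ such that
\[
  u:=G_bx\perp\mL_{(a,b)}(\mT)\qquad\text{and}\qquad
  f:=S(b)x=(\mT-b)u\perp\mN_a ,
\]
because these are fewer than $\kappa(b)$ linear conditions on $x$. The measure
$\nu_u$ vanishes on $[a,b)$. So Proposition~\ref{prop:schur}\,(ii),
\eqref{eq:scalar} and \eqref{eq:split} give the contradiction
\begin{align*}
  0\le(f,S(a)^{-1}f)=(f,(\mT-a)^{-1}f)
  &=\int_\R\frac{(t-b)^2}{t-a}\,\rd\nu_u(t)\\
  &\le\int_\R(t-b)\,\rd\nu_u(t)=(x,S(b)x)<0. \qedhere
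\end{align*}
\end{proof}

\subsection{Characterisation of the eigenvalues}

\begin{definition}
For $x\in\mD_1^\times$ and $y\in\mD_2^\times$ let $\la_+(x,y)$ be the larger
eigenvalue of the Hermitian matrix
\[
  \mT_{x,y}:=\begin{pmatrix}
  \frac{(x,\mT x)}{\|x\|^2}&\frac{(x,\mT y)}{\|x\|\,\|y\|}\\[1.5ex]
  \frac{(y,\mT x)}{\|x\|\,\|y\|}&\frac{(y,\mT y)}{\|y\|^2}
  \end{pmatrix},
  \qquad\text{and put}\qquad q(x):=\sup_{y\in\mD_2^\times}\la_+(x,y).
\]
\end{definition}

The following lemma translates $\la_+$ into Rayleigh quotients and shows that
the relevant suprema are maxima.

\begin{lemma}\label{lem:max}
\begin{enumerate}
\item[\rm(i)] If $L\subseteq\mD_1$ is a subspace with $0<\dim L<\infty$, then
  $q$ has a finite maximum on $L^\times$, and
  \begin{equation}\label{eq:rayleigh}
    m(L):=\max_{x\in L^\times}q(x)
    =\sup_{u\in(L\oplus\mD_2)^\times}\frac{(u,\mT u)}{\|u\|^2}.
  \end{equation}
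\item[\rm(ii)] If $\mu:=q(x)>c_2$ and $x\in\mD(S(\mu))$, then
  $q(x)=\la_+(x,y)$ for some $y\in\mD_2^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The number $\la_+(x,y)$ is the maximum of the Rayleigh quotient of $\mT$ on
$\spn\{x,y\}$. For $x\in L^\times$ and $y\in\mD_2^\times$ these planes cover
$L\oplus\mD_2$, so $\sup_{L^\times}q$ equals the right hand side
of~\eqref{eq:rayleigh}. Now let $\|x\|=\|y\|=1$. Since $\mT|_L$ is bounded,
$(x,\mT x)$ and $(y,\mT x)$ are bounded and Lipschitz continuous in $x$,
uniformly in $y$. The entry $(y,\mT y)\le c_2$ does not depend on $x$. Hence
$q$ is finite and continuous on the compact unit sphere of $L$.

(ii) By (i), $\mu$ is the supremum of the Rayleigh quotient on
$\C x\oplus\mD_2=\C G_\mu x+\mD_2$. In particular, $\ft_\mu[G_\mu x]\le0$. If
this inequality were strict, then \eqref{eq:split} and (D) would give an
$\eps>0$ with
\[
  \ft_\mu[v+y]\le-2\eps\bigl(\|v\|^2+\|y\|^2\bigr)\le-\eps\|v+y\|^2,
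  \qquad v\in\C G_\mu x,\ y\in\mD_2,
\]
and the supremum would be at most $\mu-\eps$. So $G_\mu x$ has Rayleigh
quotient $\mu$, and we may take any $y\in\mD_2^\times$ with
$G_\mu x\in\spn\{x,y\}$.
\end{proof}

We can now prove the variational principle. Since \cite[Theorem~3.6]{Win}
assumes that $\kappa$ is finite at some point, Remark~\ref{rem:same} shows that
it is contained in the following statement. The boundedness of $T_{22}$, the
surjectivity of $T_{12}^*$ and the relative bound (A2) assumed there are not
needed.

\begin{theorem}\label{thm:main}
Assume {\rm(T)}, {\rm(A)}, {\rm(D)} and $n_0<\infty$. Then $\la_e>c_2$, and the
spectrum of $\mT$ in $(c_2,\la_e)$ consists of $N\in\N_0\cup\{\infty\}$
eigenvalues $\la_1\le\la_2\le\dots$, counted with multiplicity, which can
accumulate only at $\la_e$. For every integer $n$ with $1\le n\le N$,
\begin{equation}\label{eq:main}
  \la_n=\min_{\substack{L\subseteq\mD_1\\ \dim L=n+n_0}}\
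  \max_{x\in L^\times}\ \sup_{y\in\mD_2^\times}\la_+(x,y).
\end{equation}
If $\mD(S(\la))=:\mD(S)$ is the same for all $\la>c_2$, then also
\begin{equation}\label{eq:main2}
  \la_n=\min_{\substack{L\subseteq\mD(S)\\ \dim L=n+n_0}}\
  \max_{x\in L^\times,\ y\in\mD_2^\times}\la_+(x,y).
\end{equation}
\end{theorem}

\begin{proof}
Let $c_2<a\le b<\la$. By Lemma~\ref{lem:trial} we have $\ft_\la<0$ on
$(L_{a,b}\oplus\mD_2)^\times$, so Lemma~\ref{lem:vector} yields
\begin{equation}\label{eq:count}
  \kappa(a)+\dim\mL_{[a,b]}(\mT)=\dim L_{a,b}\le\kappa(\la).
\end{equation}
Apply this with a point $\la=\la_*$ at which $\kappa$ takes its finite minimum
$n_0$. It follows that
\begin{equation}\label{eq:start}
  \kappa=n_0\ \text{ on }(c_2,\la_*)\qquad\text{and}\qquad
  (c_2,\la_*)\subseteq\rho(\mT).
\end{equation}
Together with~\eqref{eq:lae}, this proves the assertions on the spectrum.

Fix $a\in(c_2,\la_*)$ and $1\le n\le N$. At most $n-1$ eigenvalues lie in
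$(a,\la_n)$, so $\kappa(\la_n)\le n_0+n-1$ by Lemma~\ref{lem:growth}. Hence
Lemma~\ref{lem:vector} and \eqref{eq:rayleigh} give
\[
  m(L)\ge\la_n\qquad\text{for every }L\subseteq\mD_1\text{ with }\dim L=n+n_0 .
\]
On the other hand, at least $n$ eigenvalues lie in $[a,\la_n]$. By
Lemma~\ref{lem:trial}, the space $L_{a,\la_n}$ has a subspace $L$ of dimension
$n+n_0$, and every such subspace satisfies $m(L)\le\la_n$. This
proves~\eqref{eq:main}.

Finally, suppose that the domain of $S(\la)$ is constant. We have
$\mN_a\subseteq\mD(S(a))$ and, by definition,
$P\ker(\mT-\la_j)\subseteq\mD(S(\la_j))$. So the minimising subspaces just
found lie in $\mD(S)$. Moreover, if $L\subseteq\mD(S)$ is any subspace of
dimension $n+n_0$ and $x$ maximises $q$ on $L^\times$, then
$q(x)\ge\la_n>c_2$. By Lemma~\ref{lem:max}\,(ii), $m(L)=\la_+(x,y)$ for some
$y\in\mD_2^\times$, and \eqref{eq:main2} follows.
\end{proof}

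\begin{remark}
In~\cite{Win} the maximum in~\eqref{eq:main2} is written as $\max_x\max_y$.
There, as here, the inner maximum is shown to exist when $q(x)>c_2$, and the
other $x$ do not contribute. For those it need not exist, even under all
hypotheses of~\cite{Win}. For example, take $\hil_2=L^2(0,1)$,
$\hil_1=\C^2\oplus\hil_2$ and
\[
  T_{11}=\diag(-1,1,2I),\qquad T_{12}^*(\xi,g)=g,\qquad (T_{22}y)(t)=-t\,y(t).
\]
With $c_2=0$ we have $n_0=1$ and $\la_1=1$. For $x=(1,0,0)$ the numbers
$\la_+(x,y)=(y,T_{22}y)/\|y\|^2$ are negative and have supremum $0$.
\end{remark}

\subsection{The number of eigenvalues}

The same lemmas determine $N$ and the minimax values beyond the last
eigenvalue; compare \cite[Theorem~3.3]{Win} and \cite[\S4]{Vla}.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:main},
\[
  \kappa(\la)=n_0+\dim\mL_{(c_2,\la)}(\mT),\qquad\la>c_2 .
\]
In particular, $N+n_0=\sup\{\kappa(\la):c_2<\la<\la_e\}$. For every integer
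$n>N$,
\[
  \inf\{m(L): L\subseteq\mD_1,\ \dim L=n+n_0\}=\la_e .
\]
\end{corollary}

\begin{proof}
Choose $a$ with $c_2<a<\min\{\la,\la_*\}$. In view of~\eqref{eq:start}, the
formula for $\kappa(\la)$ follows from Lemma~\ref{lem:growth} and from
\eqref{eq:count} with $b\uparrow\la$. If $n>N$, then $\kappa<n+n_0$ on
$(c_2,\la_e)$, so the infimum is at least $\la_e$ by Lemma~\ref{lem:vector}. If
$\la_e<b<\infty$, then $\mL_{[a,b]}(\mT)$ has infinite dimension
by~\eqref{eq:lae}, so the infimum is at most $b$ by Lemma~\ref{lem:trial}.
\end{proof}

\end{document}
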